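\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\epsilon}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LA}{\mathcal{A}}
\newcommand{\LE}{\mathcal{E}}
\newcommand{\LK}{\mathcal{K}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\jj}{\mathsf{j}}

\begin{document}
\title{Boundary Arm Probabilities for SLE,\\ Uniformly in the Number of Arms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $\kappa>4$, Wu and Zhan estimated the probability that $\SLE_\kappa$ crosses $n$ times between a half-line and a ball centred on the boundary, up to unspecified constants depending on $n$. We determine this probability up to a factor $C(\kappa)^n$, for all $n$ and all positions and sizes of the ball. When the ball is replaced by an interval, we obtain exact asymptotics with an explicit constant. The relative error tends to zero as soon as $n\to\infty$ or the interval shrinks.
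\end{abstract}

\section{Introduction}

The Schramm--Loewner evolution \cite{Sch} describes scaling limits of interfaces in planar critical models, and the arm events of such a model become crossing events for the curve \cite{SW}. For $\kappa>4$, Wu and Zhan \cite{WZ} found the probability of $n$ boundary crossings up to multiplicative constants. The dependence of these constants on $n$ is not controlled, so their theorem does not give the tail of the number of crossings. In this paper we prove estimates that hold for all $n$ at once.

Fix $\kappa>4$, put $\theta=4/\kappa$, and let $\eta$ be a chordal $\SLE_\kappa$ in $(\HH;0,\infty)$. Take $y\le0<\eps\le x$ with $y<x-\eps$, and denote by $T$ the swallowing time of $x$. At a time $t<T$ there are two targets. The \emph{left target} is the part of $(-\infty,y)$ not yet swallowed. The \emph{right target} $\gamma_t$ is the component of $(\HH\cap\partial B(x,\eps))\setminus\eta[0,t]$ that ends at $x+\eps$. The next left or right \emph{visit} after $t$ is the first time after $t$ at which $\eta$ hits that target. Let $H_n$ be the event that $\eta$ makes $n$ alternating visits before $T$, the last one on the right. Let $\hat H_n$ be the same event with the last visit on the left. These are the events of \cite{WZ}.

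The exponents are most easily described by their increments. Given $d_1$, set
\[ d_0=0,\qquad d_{k+2}=d_k+\theta\quad(k\in\Z),\qquad \alpha_n=d_1+\dots+d_n,\qquad\alpha_0=0. \]
The choice $d_1=1-\theta$ gives
\[ \hat\alpha^+_{2n-1}=n(4n+\kappa-8)/\kappa,\qquad \hat\alpha^+_{2n}=n(4n+\kappa-4)/\kappa. \]
For $\kappa<8$, the choice $d_1=2\theta-1$ gives
\[ \alpha^+_{2n-1}=n(4n+4-\kappa)/\kappa,\qquad \alpha^+_{2n}=n(4n+8-\kappa)/\kappa. \]
For $\kappa\ge8$ one sets $\alpha_0^+=0$ and $\alpha_n^+=\hat\alpha^+_{n-1}$.

Let $f$ map $\HH\setminus\overline{B(x,\eps)}$ conformally onto a rectangle $(0,L)\times(0,\pi)$, sending $y,x-\eps,x+\eps,\infty$ to $0,L,L+i\pi,i\pi$. Thus $L/\pi$ is the extremal distance between the two targets. Put
\[ X=f(0),\qquad Y=L-X. \]
For a given crossing event, let $(D,E)=(X,Y)$ if its first visit is on the right, and $(D,E)=(Y,X)$ otherwise. So $E$ is the distance to the first target.

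\begin{theorem}\label{thm:ball}
Fix $\kappa>4$. For all $n\ge1$ and all $\eps,x,y$ as above,
\begin{align*}
\PP[H_n]&=\exp\big(-\alpha^+_{n-1}D-\alpha^+_nE+O(n)\big),\\
\PP[\hat H_n]&=\exp\big(-\hat\alpha^+_{n-1}D-\hat\alpha^+_nE+O(n)\big),
\end{align*}
where the constants in $O(n)$ depend only on $\kappa$. In particular, both probabilities equal
\[ \exp\big(-Ln^2/\kappa+O(n(1+L))\big). \]
\end{theorem}

We check in Section \ref{sec:events} that
\begin{equation}\label{eq:euclid}
0\le Y-\log\frac x\eps\le L-\log\frac{x-y}\eps<\log4,
\end{equation}
and that the third expression takes every value in $(0,\log 4)$. For fixed $n$ we may therefore replace $e^{-X}$ by $x/(x-y)$ and $e^{-Y}$ by $\eps/x$, and this gives Theorems 1.1 and 1.2 of \cite{WZ}. We also obtain the size of the best constants in those theorems. For $n$ crossings, the best upper constant is $e^{O(n)}$ and the best lower constant is $4^{-n^2/\kappa+O(n)}$. Hence the Euclidean form of the estimate cannot hold up to a factor $C^n$.

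For an interval we can remove the factor $e^{O(n)}$ altogether. Define $I_n$ and $\hat I_n$ like $H_n$ and $\hat H_n$, taking as right target the part of $(x-\eps,x)$ not yet swallowed. Define $L,X,Y,D,E$ as before, using the map of $\HH$ onto a rectangle that sends $y,x-\eps,x,\infty$ to $0,L,L+i\pi,i\pi$. Put
\[ p=\theta-\tfrac12,\qquad \mu_k=d_k+d_{k+1},\qquad \rho_k=d_{k+1}-d_k,\qquad w_k(t)=(1-e^{-t})^p(1+e^{-t})^{\rho_k-p}. \]
Note that $\rho_k$ and $w_k$ depend only on the parity of $k$. Finally, set
\begin{align*}
A_n&=\prod_{k=1}^n16^{d_k}\,\frac{\sin\pi\theta}{\pi}\,
\frac{\Gamma(1+d_{k-2})\Gamma(1+d_{k-1})\Gamma(d_{k+1})\Gamma(d_{k+2})}{\Gamma(1+\mu_{k-1})\Gamma(\mu_k)},\\
\varphi_k(t)&={}_2F_1\big(d_{k+1},-d_k;\theta;-\sinh^2(t/2)\big),\\
\psi_k(t)&=(1+e^{-t})^{-2d_{k+1}}\,{}_2F_1\big(d_{k+1},d_{k+2};1+\mu_k;\cosh^{-2}(t/2)\big),\\
\Theta(L)&=\prod_{j\ge1}(1-e^{-2jL})^{9-7\theta-3/\theta},\qquad
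\Xi_k(D,L)=\Theta(L)\prod_{j\in\Z\setminus\{0,1\}}w_{k+j}(|D-jL|)^{-1}.
\end{align*}

\begin{theorem}\label{thm:interval}
Fix $\kappa\in(4,8)$ and take $d_1=2\theta-1$. There is $c=c(\kappa)>0$ such that, for every $L_*>0$, all $n\ge1$ and all $\eps,x,y$ with $L\ge L_*$,
\begin{equation}\label{eq:sharp}
\PP[I_n]=A_n\,e^{-\alpha_nL}\,\varphi_n(D)\,\psi_{n-1}(E)\,\Xi_n(D,L)\,\exp\big(O(e^{-cL}/n)\big).
\end{equation}
The implicit constant depends only on $\kappa$ and $L_*$. For every $\kappa>4$, the same formula with $d_1=1-\theta$ holds for $\PP[\hat I_n]$. For $\kappa\ge8$ we have $\PP[I_n]=\PP[\hat I_{n-1}]$.
\end{theorem}

As $\eps\to0$ we have $e^{-L}\sim\eps/(16(x-y))$ and $\sinh^2(X/2)\to-y/x$. So, for example, for $\kappa<8$ and odd $n$,
\[ \PP[I_n]\sim A_n\;{}_2F_1(d_{n+1},-d_n;\theta;y/x)\Big(\frac{\eps}{16(x-y)}\Big)^{\alpha_n^+}. \]
As for the dependence on $n$, we have
\begin{equation}\label{eq:A}
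A_n\asymp(2\sin\pi\theta)^n\,n^{b},\qquad b=(9\theta-11+3/\theta)/2 .
\end{equation}
For intervals, then, an exponential correction of the kind allowed in Theorem \ref{thm:ball} does occur. For balls we do not identify this correction, nor do we prove that it has a limiting rate.

\smallbreak
\noindent\textbf{Relation to previous results.}
The events, the exponents and the induction over successive visits come from \cite{WZ}. Up-to-constants estimates for related events, with a fixed number of arms, are in \cite{Wu,GNQ}. The probabilities of $I_1$ and $\hat I_1$ are classical \cite{LSW1,RS}, and Lawler \cite{Law} proved sharp asymptotics for one visit to a small ball. For percolation, Du, Gao, Li and Zhuang \cite{DGLZ} proved sharp half-plane asymptotics for each fixed number of arms, with constants that are not explicit. Gaussian decay in the number of spanning percolation clusters goes back to Aizenman \cite{Aiz}; see also Cardy \cite{Car}. Werness \cite{Wer} gave upper bounds for repeated annulus crossings by SLE.

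Iterating Laplace transforms of an extremal distance is the method of \cite{LSW1,SW}. Our Loewner equation in a rectangle is a reflected form of the annulus equation of \cite{Zha}. The approximate solutions in Section \ref{sec:interval} are of WKB type, and the infinite product in \eqref{eq:sharp} is analogous to the prefactor in Zamolodchikov's elliptic representation of conformal blocks \cite{Zam}. To pass from intervals to balls we use the restriction martingale of \cite{LSW2}.

\section{Preliminaries}

\noindent\textbf{Notations.} Unless stated otherwise, the constants $C,c>0$ and those in $\lesssim$, $\asymp$, $O(\cdot)$ depend only on $\kappa$. We write $W_t$ for the driving function of $\eta$, $\HH_t$ for the unbounded component of $\HH\setminus\eta[0,t]$, and $g_t:\HH_t\to\HH$ for the Loewner map. For the distortion theorems, the Beurling estimate and extremal distance we refer to \cite{Ahl,LawB}.

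\subsection{Crossing events and exponents}\label{sec:events}

Both targets shrink with time. Hence $n$ alternating visits occur as soon as there are times $0=t_0\le t_1\le\dots\le t_n<T$ such that $\eta(t_j)$ lies on the appropriate target as it stands at time $t_{j-1}$. In particular, \emph{all our events shrink when $y$ is decreased}. As $y\to-\infty$, the modulus $L$ increases continuously to $\infty$.

For $\kappa\ge8$ the curve hits every boundary point \cite{RS}, so a right visit always follows before $T$. Thus $H_n=\hat H_{n-1}$ and $I_n=\hat I_{n-1}$ almost surely, the events of index $0$ being certain. It remains to treat the unhatted events for $\kappa<8$ and the hatted ones for $\kappa>4$. We do both at once, with the corresponding $d_1>0$. For $k\ge1$,
\[ d_k\asymp\mu_{k-1}\asymp k,\qquad \mu_k-\mu_{k-1}=\theta,\qquad \theta\alpha_k=d_kd_{k+1}=(\mu_k^2-\rho_k^2)/4. \]
Call $k$ \emph{leftward} if the first of $k$ remaining visits is on the left, and \emph{rightward} otherwise. The index $0$ is classified by parity. For leftward $k$ we have $D=Y$ and $\rho_k=2\theta-1$. For rightward $k$ we have $D=X$ and $\rho_k=1-\theta$. We abbreviate
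\[ \LE_k=e^{-\alpha_{k-1}D-\alpha_kE}=e^{-\alpha_kL+d_kD}. \]
Stirling's formula gives
\[ A_k/A_{k-1}=2\sin(\pi\theta)\,4^{\theta/2-\rho_k}\big(1+b/k+O(k^{-2})\big). \]
Since $\rho_k+\rho_{k+1}=\theta$, this proves \eqref{eq:A}.

To prove \eqref{eq:euclid}, use the coordinate $u=\eps/(x-z)$ and put $a=\eps/(x-y)$. Then $L$ is the modulus of the Gr\"otzsch ring $B(0,1)\setminus[0,a]$. It is classical that $L+\log a$ decreases from $\log4$ to $0$ on $(0,1)$. The function $L-\Re f$ is the Green potential of a probability measure on $[0,a]$, so it is at least $\log(1/u)$ for $u\in[a,1]$. It is at most $L+\log(a/|u|)$ by the maximum principle. Now take $u=\eps/x$.

\subsection{SLE in a rectangle}\label{sec:rect}

Here and in Section \ref{sec:interval} the right target is the interval. Let $y_t\le W_t\le a_t<x_t$ be the Loewner evolutions of $y,x-\eps,x$, where a swallowed point is replaced by the extreme real point of the hull on its side. Each of them solves the integrated Loewner equation \cite[Section 2.1]{WZ}. Let $f_t$ map $(\HH;y_t,a_t,x_t,\infty)$ onto the rectangle $(0,L_t)\times(0,\pi)$, and put $X_t=f_t(W_t)$ and $Y_t=L_t-X_t$.

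Almost surely, the next left visit is the next zero of $X$, and the next right visit is the next zero of $Y$. By the domain Markov property and scaling, the conditional probability of further visits depends only on $(X_t,L_t)$. For a given $k$ define
\[ m(D,L)=e^{\rho_kD/2}\prod_{j\in\Z}w_{k+j}(|D-jL|),\qquad \beta=\partial_D\log m,\qquad \LA=\partial_D^2+2\beta\,\partial_D+\theta\,\partial_L. \]

\begin{lemma}\label{lem:sde}
The clock $s=(L_t-L_0)/\theta$ satisfies $ds=\frac\kappa2f_t'(W_t)^2dt$ and tends to $\infty$ as $t\uparrow T$. While $0<D<L$ we have
\[ dD=\sqrt2\,dB_s+2\beta\,ds \]
for a Brownian motion $B$. If $\Psi$ is a smooth function of $(D^2,L)$ for $0\le D<L$, then $\Psi-\int\LA\Psi\,ds$ is a local martingale until $E$ hits $0$. On the event that $E$ does not hit $0$ before $T$, almost surely $E\to\infty$.
\end{lemma}

\begin{proof}
Put $\mathsf C(z)=\sum_{j\in\Z}\coth(z-jL)$ and $\mathsf T(z)=\sum_{j\in\Z}\tanh(z/2-jL)$, summed symmetrically. Then $\mathsf C(z+L)=\mathsf C(z)+2$ and $\mathsf T(z+2L)=\mathsf T(z)+2$.

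Consider the velocity of $\zeta=f_t(g_t(z))$ as a function of $\zeta$. It is bounded near the corners, and by reflection it extends to an odd meromorphic function. This function is $2\pi i$-periodic and increases by $2\dot L$ under $\zeta\mapsto\zeta+2L$. Modulo periods, its only poles are simple poles at $\pm X$ with residue $2f_t'(W_t)^2$. Liouville's theorem gives
\begin{equation}\label{eq:field}
\dot\zeta=f_t'(W_t)^2\Big(\mathsf C\Big(\frac{\zeta-X}2\Big)+\mathsf C\Big(\frac{\zeta+X}2\Big)\Big),\qquad \dot L=2f_t'(W_t)^2 .
\end{equation}
Letting $\zeta\to X$ yields $(\partial_tf_t)(W_t)=-3f_t''(W_t)+f_t'(W_t)^2\mathsf C(X)$.

The inverse $G=f_t^{-1}$ is elliptic. Its derivative has simple zeros at $0,L,L+i\pi$ and a triple pole at $i\pi$, so $G''/G'=\mathsf C-2\mathsf T$. By It\^o's formula, the drift of $X$ in the clock $s$ is
\[ (2\theta-1)\mathsf C(X)+(2-3\theta)\mathsf T(X). \]
The drift of $Y$ is $\theta$ minus this, which equals
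\[ (2\theta-1)\mathsf C(Y)+(2-3\theta)\sum_{j\text{ odd}}\tanh\frac{Y-jL}2 . \]
In both cases the drift is $2\beta$.

The quantities $D^2$ and $L$ are smooth functions of $(y_t,W_t,a_t,x_t)$ up to $D=0$, and the zeros of $X$ and $Y$ have Lebesgue measure zero. So It\^o's formula applies to $\Psi$ with no boundary term.

As $t\uparrow T$, we have $x_t-a_t\to0$ while $x_t-y_t$ increases, so $L_t\to\infty$. Finally fix $R$. For $E\le2R$ and large $L$, the drift of $E$ is $(2\theta-1)/E+O(1)$. A Bessel process of dimension $2\theta<2$ hits $0$. Hence, from $E\le R$, the process hits $0$ within one unit of $s$-time with probability bounded below. This proves the last claim.
\end{proof}

We will also use
\[ Z_k(L)=A_ke^{-\alpha_kL}\,\Theta(L)\prod_{j\ge1}w_{k+j}(jL)^{-2},\qquad k\ge0. \]
We have $|(\log w_k)'(t)|\lesssim e^{-3t/4}/t$ and $|(\log w_k)''(t)|\lesssim t^{-2}$. Summing these bounds, with $j$ and $-j$ paired in $\Xi_k$, gives
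\begin{equation}\label{eq:prod}
|\partial_D\log\Xi_k|\lesssim 1/L,\qquad \big|\partial_L\log(e^{\alpha_kL}Z_k)\big|\lesssim L^{-2}e^{-L/2}.
\end{equation}
In particular, $Z_k=e^{-\alpha_kL+O(k+1/L)}$, and $Z_k$ is decreasing in $L$ when $kL$ is large enough.

\section{Boundary Arm Probabilities for Intervals}\label{sec:interval}

Write $\Psi_k(D,L)=A_ke^{-\alpha_kL}\varphi_k(D)\psi_{k-1}(E)\Xi_k(D,L)$ for the main term in \eqref{eq:sharp}. We perturb it into a subsolution and a supersolution for $\LA$. When $k$ visits remain, one crossing will then cost a relative error $O(k^{-2})$, which is summable.

\subsection{Estimates near one side}

Put $q_k=\rho_k-p$ and
\[ U_k(t)=\frac{p(p-1)}{4\sinh^2(t/2)}-\frac{q_k(q_k-1)}{4\cosh^2(t/2)},\qquad V_k(t)=\mu_k^2(1+\mu_k^2t^2)^{-3/4}. \]
The function $m_k=e^{\rho_kt/2}w_k$ satisfies $m_k''=(\rho_k^2/4+U_k)m_k$. The equation
\[ (m_k^2u')'=\theta\alpha_km_k^2u \]
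is hypergeometric in the variable $-\sinh^2(t/2)$, and $\varphi_k$ and $e^{-d_{k+1}t}\psi_k$ are two of Kummer's solutions. Both are positive: $\varphi_k$ is nondecreasing by the equation, and the series for $\psi_k$ has positive coefficients. Gauss's formulas give $\varphi_k(t)\sim c_ke^{d_kt}$ at infinity, with
\[ c_k=4^{-d_k}\frac{\Gamma(\theta)\Gamma(\mu_k)}{\Gamma(d_{k+1})\Gamma(d_{k+2})},\qquad
\psi_k(0)=4^{-d_{k+1}}\frac{\Gamma(1-\theta)\Gamma(1+\mu_k)}{\Gamma(1+d_k)\Gamma(1+d_{k-1})}. \]
The constants $A_k$ were chosen so that
\begin{equation}\label{eq:rec}
A_k\,c_k\,\psi_{k-1}(0)=A_{k-1}.
\end{equation}
The functions $P_k=c_k^{-1}e^{-d_kt}w_k\varphi_k$ and $J_k=w_k\psi_k$ tend to $1$ at infinity. They solve the case $\delta=0$ of
\begin{equation}\label{eq:ode}
P''+\mu_kP'=(U_k+\delta V_k)P,\qquad J''-\mu_kJ'=(U_k+\delta V_k)J.
\end{equation}

\begin{lemma}\label{lem:one}
We have $P_k\asymp J_k\asymp(1\wedge\mu_kt)^p$ uniformly in $k\ge0$. There is $\delta_0>0$ such that, for $|\delta|\le\delta_0$, the equations \eqref{eq:ode} have solutions $P_k^\delta,J_k^\delta$ with the following properties.
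\begin{enumerate}
\item[(a)] The ratios $P_k^\delta/P_k$ and $J_k^\delta/J_k$ are continuous on $[0,\infty)$ and equal $e^{O(|\delta|)}$. The first is a smooth function of $t^2$ and equals $1$ at $0$.
\item[(b)] The logarithmic derivatives of $P_k^\delta$ and $J_k^\delta$ are
\[ O\Big(\frac{e^{-ct}}{t(1+\mu_kt)}+\frac{|\delta|\mu_k}{(1+\mu_kt)^{3/2}}\Big). \]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mu=\mu_k$, $\mathcal P=e^{\mu t/2}P_k$ and $\mathcal J=e^{-\mu t/2}J_k$. In the variable $z=\mu t$, both $\mathcal P$ and $\mathcal J$ solve $u''=(\frac14+\hat U)u$, where $\hat U(z)=\mu^{-2}U_k(z/\mu)=O(z^{-2})$. As $k\to\infty$, the even meromorphic function $z^2\hat U$ tends to $p(p-1)$, locally uniformly in the plane.

It follows that the Frobenius solutions at $0$ converge, and so do the solutions of the Volterra equations at $\infty$ and the connection coefficients. The limits of $\mathcal P$ and $\mathcal J$ are positive multiples of the modified Bessel solutions $\sqrt z\,\mathrm I_{\theta-1}(z/2)$ and $\sqrt z\,\mathrm K_{\theta-1}(z/2)$. These are positive, and comparable to $z^p$ near $0$ and to $e^{\pm z/2}$ near $\infty$. The same is true for each fixed $k$. This proves the first assertion, and also the bound $O(1/t)$ for the logarithmic derivatives of $P_k$ and $J_k$ on $\mu t\le1$.

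We define the two ratios in (a) by the equations
\[ v(t)=1+\delta\int_0^t\mathcal P(u)^{-2}\Big(\int_0^u\mathcal P^2V_kv\Big)du,\qquad
v(t)=1+\delta\int_t^\infty\mathcal J(u)^{-2}\Big(\int_u^\infty\mathcal J^2V_kv\Big)du . \]
For $|v|\le1$, the outer integrands are $O\big(\mu(1+\mu u)^{-3/2}(1\wedge\mu u)^{-2|p|}\big)$. Since $2|p|<1$, both integral operators have norm $O(1)$ on bounded functions, and iteration solves the equations for small $\delta$. The first equation selects the even Frobenius solution. This proves (a), and (b) for $\mu t\le1$.

For $\mu t\ge1$, (b) follows from $P,J\asymp1$ and the identities
\begin{align*}
P'(t)&=e^{1-\mu t}P'(1/\mu)+\int_{1/\mu}^te^{-\mu(t-u)}(U_k+\delta V_k)P\,du,\\
J'(t)&=-\int_t^\infty e^{-\mu(u-t)}(U_k+\delta V_k)J\,du.\qedhere
\end{align*}
\end{proof}

\subsection{Subsolutions and supersolutions}

For a positive function $h(D,L)$ define
\begin{equation}\label{eq:ansatz}
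\Psi[h]=A_kc_k\,\LE_k\,\frac{\Xi_k(D,L)}{w_k(D)w_{k-1}(E)}\,h
=A_kc_k\,e^{-\alpha_kL+\mu_kD/2}\,\frac{\Theta(L)}{m(D,L)}\,h .
\end{equation}
Thus $\Psi_k=\Psi[P_k(D)J_{k-1}(E)]$. For functions of $(D,L)$, a prime means $\partial_D$.

\begin{lemma}\label{lem:gauge}
We have
\[ \frac{\LA\Psi[h]}{\Psi[h]}=\frac{h''+\mu_kh'+\theta\,\partial_Lh}{h}-\sum_{j\in\Z}U_{k+j}(D-jL). \]
\end{lemma}

\begin{proof}
By direct substitution, the claim reduces to
\begin{equation}\label{eq:elliptic}
\beta'+\beta^2+\theta\,\partial_L\log m=\frac{\rho_k^2}4+\sum_{j\in\Z}U_{k+j}(D-jL)+\theta\,\partial_L\log\Theta .
\end{equation}
Both sides extend to even, $2\pi i$-periodic meromorphic functions of $D$. The continuation of $m$ satisfies $|m(D+2L,L)|=e^{\theta(D+L)}|m(D,L)|$ for real $D$. Differentiating this relation shows that the left side is also $2L$-periodic. Hence both sides are even about each half-period. They have the same double poles there, so their difference does not depend on $D$.

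To find this difference, average over a vertical period in $0<\Re D<L$. The terms $U_{k+j}$, $\beta'$ and $\partial_L\log m$ have mean zero. Write $q=e^{-L}$, $(\log w_k)'=\sum_{l\ge1}a_le^{-lt}$ and $(\log w_{k-1})'=\sum_{l\ge1}b_le^{-lt}$. Then
\[ \beta=\frac{\rho_k}2+\sum_{l\ge1}\frac{(a_l+b_lq^l)e^{-lD}-(b_lq^l+a_lq^{2l})e^{lD}}{1-q^{2l}}. \]
Here $(a_l-b_l)^2=(3\theta-2)^2$ for all $l$, while $a_lb_l$ equals $(1-\theta)(2\theta-1)$ for even $l$ and $0$ for odd $l$. The mean of $\beta^2-\rho_k^2/4$ is therefore
\[ -2\sum_{l\ge1}\Big(\frac{a_lb_lq^l}{(1-q^l)^2}+\frac{(a_l-b_l)^2q^{2l}}{(1-q^{2l})^2}\Big)
=-2(7\theta^2-9\theta+3)\sum_{l\ge1}\frac{q^{2l}}{(1-q^{2l})^2}, \]
which is $\theta\,\partial_L\log\Theta$.
\end{proof}

Put $\Delta_k(L)=e^{-cL}(kL)^{-2}$, with $c>0$ sufficiently small.

\begin{proposition}\label{prop:barrier}
There are constants $K$ and $C_*$ with $C_*K^{-2}\le\delta_0$ such that the following holds. For $k\ge1$ and $|\delta|\le\delta_0$ there is a positive continuous function $\Psi_k^\delta$ on $\{0\le D\le L,\ kL\ge K\}$, smooth in $(D^2,L)$ for $D<L$, such that:
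\begin{enumerate}
\item[(a)] $\Psi_k^\delta=\Psi_k\,e^{O(|\delta|+kL\Delta_k)}$.
\item[(b)] $\Psi_k^\delta(0,L)=Z_k(L)$ and $\Psi_k^\delta(L,L)=Z_{k-1}(L)\,e^{O(|\delta|+\Delta_k)}$.
\item[(c)] Wherever $C_*\Delta_k\le|\delta|$, we have $\delta^{-1}\LA\Psi_k^\delta\ge\frac12\big(V_k(D)+V_{k-1}(E)\big)\Psi_k^\delta$.
\item[(d)] For $D_1,D_2\in[0,L]$,
\[ \Psi_k^\delta(D_1,L)\lesssim\Psi_k^\delta(D_2,L)\,e^{d_k(D_1-D_2)}\big(1+k(1\wedge|D_1-D_2|)\big). \]
In particular, $\Psi_k^\delta=\LE_k\,e^{O(k)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Construction.} Take $K\ge4$. Let $\chi$ be a smooth function that equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Write $\chi_D=\chi(kD)$ and $\chi_E=\chi(kE)$, and
\[ \pp=(\log P_k^\delta)'(D),\qquad \jj=(\log J_{k-1}^\delta)'(E),\qquad \tilde U=\sum_{j\ne0,1}U_{k+j}(D-jL). \]
Set $\Psi_k^\delta=\Psi[h]$ with $h=P_k^\delta(D)J_{k-1}^\delta(E)e^\omega$, where $\omega(0,L)=-\log J_{k-1}^\delta(L)$ and
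\[ \omega'=\chi_D\chi_E\Big(\frac{\tilde U}{\mu_k}+\frac\delta L\Big)+(1-\chi_D)\jj-(1-\chi_E)\pp . \]
For $D\le1/k$ we have $h=P_k^\delta(D)$. For $E\le1/k$ we have $h=J_{k-1}^\delta(E)P_k^\delta(L)e^{\omega(L,L)}$. This gives the stated regularity and the first identity in (b).

Write $\lambda=kL$, $\Delta=\Delta_k(L)$ and $\nu=\Delta/(1+L)+|\delta|\lambda^{-3/2}$. By Lemma \ref{lem:one} and \eqref{eq:ode}, at arguments at least $L/2$ the functions $\pp,\jj$ are $O(k\nu)$ and their derivatives are $O(k^2\nu)$. Also $|\tilde U|+L|\nabla\tilde U|\lesssim k^2\Delta/(1+L)$. Hence
\begin{equation}\label{eq:omega}
|\omega'|\lesssim k\nu+|\delta|/L,\qquad |\omega|\lesssim\lambda\Delta+|\delta| .
\end{equation}
This proves (a).

\emph{Proof of (b).} Integrate the Riccati form of \eqref{eq:ode} over $(L,\infty)$, with $\delta=0$. By Lemma \ref{lem:one}(b),
\[ \log P_k(L)=-\frac1{\mu_k}\int_L^\infty U_k+O(\Delta),\qquad \log J_{k-1}(L)=\frac1{\mu_k}\int_L^\infty U_{k-1}+O(\Delta). \]
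In the second formula we replaced $\mu_{k-1}$ by $\mu_k$, at a cost $O(\Delta)$. On the other hand,
\[ \int_0^L\tilde U\,dD=\int_L^\infty(U_k+U_{k-1}),\qquad \int_0^L\omega'\,dD=\frac1{\mu_k}\int_0^L\tilde U\,dD+O(\Delta+|\delta|). \]
The main terms cancel, so $P_k^\delta(L)e^{\omega(L,L)}=e^{O(\Delta+|\delta|)}$. Now \eqref{eq:rec} gives the second identity in (b).

\emph{Proof of (c).} Lemma \ref{lem:gauge}, \eqref{eq:ode} and $\mu_k-\theta=\mu_{k-1}$ give
\begin{equation}\label{eq:res}
\frac{\LA\Psi_k^\delta}{\Psi_k^\delta}=\delta V_k(D)+\delta V_{k-1}(E)+(\mu_k\omega'-\tilde U)+\theta\,\partial_L\omega+\omega''+\omega'^2+2(\pp\omega'-\jj\omega'-\pp\jj).
\end{equation}
Put $\iota=\Delta+|\delta|\lambda^{-1/2}$ and
\[ V=V_k(D)+V_{k-1}(E)+\frac{\mu_k-\theta D/L}{L}\asymp k^2\big((1+kD)^{-3/2}+(1+kE)^{-3/2}+\lambda^{-1}\big). \]
We claim that \eqref{eq:res} equals $\delta V+O(\iota V)$.

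Suppose first that $D,E\ge2/k$. Then $\mu_k\omega'-\tilde U=\delta\mu_k/L$. Differentiating the definition of $\omega$ gives $\partial_L\omega=-\delta D/L^2+O(k\nu)$. Both $k\nu$ and $\omega''=\tilde U'/\mu_k$ are $O(\iota k/L)$, hence $O(\iota V)$. Each of $\pp,\jj,\omega'$ is $O(V/k)$. Moreover, $\omega'$ and at least one of $\pp,\jj$ are $O(k\iota)$. So all quadratic terms are $O(\iota V)$, and the claim holds.

Suppose next that $D\le2/k$ or $E\le2/k$, so that $V\asymp k^2$. The factor $\pp$ appears in \eqref{eq:res} multiplied by $\omega'-\jj$, which vanishes for $D\le1/k$. The factor $\jj$ appears multiplied by $\omega'+\pp$, which vanishes for $E\le1/k$. Outside these two sets, $\pp$ and $\jj$ respectively are $O(k)$. By the bounds leading to \eqref{eq:omega}, every term of \eqref{eq:res} after the first two is then $O(k^2\iota)$, and so is $\delta\mu_k/L$. This proves the claim.

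Choosing $C_*$ large and then $K$ large makes the error at most $|\delta|V/2$, which gives (c).

\emph{Proof of (d).} By (a), \eqref{eq:prod} and Lemma \ref{lem:one},
\[ \Psi_k^\delta\asymp A_kc_k\,\LE_k\,\Xi_k(0,L)\,\big((1\wedge D)+1/k\big)^{-p}\big((1\wedge E)+1/k\big)^{-p}. \]
Since $|p|<1/2$, this gives the inequality in (d). Comparing with $D=0$ and using (b) gives $\Psi_k^\delta=\LE_ke^{O(k)}$.
\end{proof}

\subsection{From $k-1$ to $k$}

\begin{lemma}\label{lem:step}
Suppose that $kL\ge K$ initially, and let $\tau$ be the first zero of $E$. Then
\[ \EE[Z_{k-1}(L_\tau);\tau<T]=\Psi_k(D,L)\,e^{O(kL\Delta_k(L))}. \]
If $D=0$ initially, this expectation equals $Z_k(L)\,e^{O(\Delta_k(L))}$.
\end{lemma}

\begin{proof}
Take $\delta=C_*\Delta_k(L)$. Since $\Delta_k(L_t)$ decreases, Proposition \ref{prop:barrier}(c) shows that $\Psi_k^{\delta}$ is a local submartingale and $\Psi_k^{-\delta}$ a local supermartingale up to $\tau\wedge T$. By part (d) both are bounded. By part (d) and Lemma \ref{lem:sde}, both tend to $0$ on the event that $\tau<T$ fails. Optional stopping and parts (a) and (b) finish the proof.
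\end{proof}

\subsection{Proof of Theorem \ref{thm:interval}}

\begin{proof}[Proof of Theorem \ref{thm:interval}]
Here implicit constants may depend on $L_*$. Let $N_k(L)$ be the probability of $k$ visits when $D=0$ initially. For the same starting point put $\LK_ku(L)=\EE[u(L_\tau);\tau<T]$. The operator $\LK_k$ depends only on the parity of $k$, and $N_k=\LK_kN_{k-1}$.

We first show that
\begin{equation}\label{eq:rough}
N_k(L)=Z_k(L)\exp\big(O(e^{-cL})\big)\qquad\text{for all }k\ge0,\ L\ge L_*.
\end{equation}
For $k=0$ we have $N_0=1$, and this follows from \eqref{eq:prod}. For $L\ge K$ it follows by induction from Lemma \ref{lem:step}, because $\sum k^{-2}<\infty$.

Let $k_0=\lceil K/L_*\rceil$. For $n\le k_0$ and $L\ge K$, one more application of Lemma \ref{lem:step} gives \eqref{eq:sharp}. For $n\le k_0$ and $L_*\le L\le K$, decrease $y$ until $L=K$. This shows that the probability is bounded below. Since $\Psi_n\asymp Z_n\asymp1$ in this range, \eqref{eq:sharp} and \eqref{eq:rough} hold for all indices up to $k_0$. For $k>k_0$, Lemma \ref{lem:step} applies for all $L\ge L_*$, and induction completes the proof of \eqref{eq:rough}.

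Now let $n\ge k_0$ and write $\LK_{n,k}=\LK_n\cdots\LK_{k+1}$. Then
\[ N_n-Z_n=\LK_{n,k_0}(N_{k_0}-Z_{k_0})+\sum_{k=k_0+1}^n\LK_{n,k}(\LK_kZ_{k-1}-Z_k), \]
and therefore
\[ |N_n-Z_n|\lesssim\sum_{k=k_0}^nk^{-2}\,\LK_{n,k}(e^{-cL}N_k). \]
By \eqref{eq:rough}, $N_{k+2}\asymp e^{-\mu_{k+1}L}N_k$. We may assume $c\le\mu_1$. H\"older's inequality with $a=c/\mu_{k+1}$ gives
\[ \LK_{n,k}(e^{-cL}N_k)\lesssim\LK_{n,k}(N_k^{1-a}N_{k+2}^a)\le N_n^{1-a}N_{n+2}^a\lesssim e^{-cL\mu_{n+1}/\mu_{k+1}}N_n\lesssim e^{-cL}\frac{k^2}{n^2}N_n . \]
Summing over $k$ and using \eqref{eq:rough} again, we get $N_n=Z_n\exp(O(e^{-cL}/n))$.

From a general starting point, the probability of $n$ visits is $\EE[N_{n-1}(L_\tau);\tau<T]$. For $n>k_0$, Lemma \ref{lem:step} now gives \eqref{eq:sharp}.
\end{proof}

\section{Boundary Arm Probabilities for Balls}

We return to the target $\gamma_t$, which is a crosscut of $\HH_t$ for $t<T$. Let $Q_t$ be the unbounded component of $\HH_t\setminus\gamma_t$, and call the other component the \emph{cap}. Let $a_t<b_t$ be the endpoints of $g_t(\gamma_t)$, so that $y_t<a_t$. Let $f_t$ map $(g_t(Q_t);y_t,a_t,b_t,\infty)$ onto $(0,L_t)\times(0,\pi)$. Put $X_t=f_t(W_t\wedge a_t)$ and $Y_t=L_t-X_t$.

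The curve can enter the cap and deform it in an uncontrolled way, and $L_t$ can jump. We will therefore use round trips that start and end close to $\gamma_t$. On such a trip the effect of the cap cancels up to a constant.

\subsection{Comparison with the interval}

\begin{lemma}\label{lem:cont}
On $[0,T)$, the process $L$ is nondecreasing and $Y$ is continuous. The arc $\gamma_t$ is locally constant on $\{t:Y_t>0\}$. Hence $Y=0$ at each right visit, while $X=0$ at each left visit.
\end{lemma}

\begin{proof}
The number $L_t/\pi$ is the extremal distance between the two targets in $\HH_t$. The domain and both targets shrink, so $L$ is nondecreasing.

Suppose $Y_t>0$, and let $d=\dist(W_t,g_t(\gamma_t))>0$. Let $|t'-t|$ be small, depending only on $d$ and the modulus of continuity of $W$. Then the forward or backward Loewner flow from $t$ to $t'$ is defined near the closure of $g_t(\gamma_t)$. It carries this arc to a crosscut lying to the right of $W_{t'}$. So $\gamma_{t'}=\gamma_t$, and $Y$ is positive and continuous at these times.

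In $g_t(Q_t)$, every path from $[W_t,a_t]$ to $[b_t,\infty)$ meets a shortest segment from $W_t$ to $g_t(\gamma_t)$. The extremal distance between these two boundary arcs is therefore at least $\pi^{-1}\log((b_t-W_t)/d)$. In the rectangle we see that it is at most $\pi/Y_t$. So on compact subsets of $[0,T)$, a lower bound on $Y_t$ gives a lower bound on $d$. It follows that $Y$ is also continuous at its zeros.
\end{proof}

Let $\EE^0$ denote expectation for the process $(X,L)$ of Section \ref{sec:rect}. In both models we use the clock $ds=dL/\theta$.

\begin{lemma}\label{lem:compare}
Condition on $\eta$ up to a stopping time $t_0<T$ with $Y_{t_0}\ge r>0$. Let $t_1\ge t_0$ be a stopping time of $(X,L)$ such that $Y\ge r$ on $[t_0,t_1]$. For every nonnegative functional $\mathcal F$ of $(X,L)$ stopped at $t_1$,
\[ \EE[\mathcal F;t_1<T]=\EE^0[\mathcal Fe^{\Lambda};t_1<T], \]
where the right side starts from $(X_{t_0},L_{t_0})$, and
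\[ |\Lambda|\lesssim1+\log^+\frac{1\wedge Y_{t_0}}r+\log^+\frac{1\wedge Y_{t_1}}r+\int_{t_0}^{t_1}\frac{ds}{Y^2}. \]
\end{lemma}

\begin{proof}
Let $\Phi_t:g_t(Q_t)\to\HH$ be normalized at $\infty$. The image under $\Phi_{t_0}\circ g_{t_0}$ of the future of $\eta$ has driving function $\tilde W=\Phi_t(W_t)$ and capacity clock $d\tilde t=\Phi_t'(W_t)^2dt$. The image of $\gamma_{t_0}$ is an interval, and $(X,L)$ is the process of Section \ref{sec:rect} for this curve and this interval.

Let $\mathcal S$ denote the Schwarzian derivative. By \cite[Section 5]{LSW2}, until the curve reaches the cap,
\[ M_t=\Phi_t'(W_t)^{(6-\kappa)/(2\kappa)}\exp\Big(\frac{(8-3\kappa)(6-\kappa)}{12\kappa}\int_{t_0}^t\mathcal S\Phi_u(W_u)\,du\Big) \]
is a local martingale, and $d\tilde W=\Phi_t'\,dW+(\kappa/2-3)\Phi_t''\,dt$. By Girsanov's theorem, weighting by $M$ makes the image curve an $\SLE_\kappa$. After localization we obtain the identity with $e^\Lambda=M_{t_0}/M_{t_1}$. We bound this ratio pathwise.

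\emph{The Schwarzian term.} Fix $t$ and let $F=\Phi_t^{-1}$. Conjugating by an affine map, we may assume that the interval is $[-1,1]$, with $\tilde W<-1$. By reflection, $F$ is univalent on $\{|z|>1\}$, and $F(z)=z+O(1)$ at infinity. Put $\varrho(u)=1/(u^2-1)$. The distortion and area theorems give
\begin{equation}\label{eq:sigma}
|F''/F'|\lesssim\varrho,\qquad|\mathcal SF|\lesssim\varrho^2\qquad\text{on }(-\infty,-1).
\end{equation}
The rectangle map $f$ of this configuration has derivative proportional to $((u-\tilde y)(u^2-1))^{-1/2}$, where $\tilde y\le\tilde W$ is the end of the left target. Put $Y(u)=\int_u^{-1}f'$. For $u=-\cosh\vartheta$ we get
\begin{equation}\label{eq:Yu}
Y(u)\le f'(u)\,\vartheta\sinh\vartheta\le f'(u)/\varrho(u).
\end{equation}
Take $u=\tilde W$ and recall that $ds=\frac\kappa2f'(\tilde W)^2d\tilde t$. Then
\begin{equation}\label{eq:clock}
\big(\varrho(\tilde W)^2+|\tilde W|^{-3}\big)\,d\tilde t\lesssim ds/Y^2.
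\end{equation}
Since $\mathcal S\Phi_t(W_t)\,dt=-\mathcal SF(\tilde W)\,d\tilde t$, this bounds the integral in $M$.

\emph{The derivative term.} Let $v\in(\tilde W,-1)$ satisfy $Y(v)=r/2$. By \eqref{eq:sigma},
\[ \Big|\log\frac{F'(\tilde W)}{F'(v)}\Big|\lesssim\int_{\tilde W}^v\varrho\lesssim1+\log^+\frac{1\wedge Y}{r}. \]
For the last bound we used \eqref{eq:Yu} where $Y(u)\le1$. Where $Y(u)\ge1$, the extremal distance between $[u,-1]$ and $[1,\infty)$ is at most $\pi$. So $|u|-1\gtrsim1$ there, and this part of the integral is $O(1)$.

It remains to show that $|d\log F'(v)|\lesssim ds/Y^2$ as $t$ varies. We split this derivative into two parts.

First, the point $v$ moves relative to the Loewner flow. In the clock $s$, the vector field \eqref{eq:field} has derivative $O(Y^{-2})$ on $[L-r/2,L]$. So the relative speed of $v$ in the rectangle is $O(r/Y^2)$. By \eqref{eq:sigma} and \eqref{eq:Yu}, the derivative of $\log F'$ at $v$ in the rectangle coordinate is $O(1/r)$. This part is therefore $O(ds/Y^2)$.

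Second, along the flow the Loewner equation gives the contribution
\[ \Big(\frac{2}{(v-\tilde W)^2}-\frac{2F'(\tilde W)^2}{(F(v)-F(\tilde W))^2}\Big)d\tilde t. \]
We claim that $v-\tilde W\gtrsim|\tilde W|-1$. Let $u_0$ be the midpoint of $[\tilde W,-1]$. If $v\le u_0$, the form of $f'$ gives
\[ \frac Y2\le\int_{\tilde W}^vf'\le2\sqrt{\frac{v-\tilde W}{u_0-\tilde W}}\int_{\tilde W}^{u_0}f'\le2Y\sqrt{\frac{v-\tilde W}{u_0-\tilde W}}, \]
which proves the claim. For bounded $|\tilde W|$, Koebe's theorem now shows that both terms in the bracket are $O(\varrho(\tilde W)^2)$. For large $|\tilde W|$ we have $F(v)-F(\tilde W)=v-\tilde W+O(1)$ and $F'(\tilde W)=1+O(\tilde W^{-2})$, so the bracket is $O(|\tilde W|^{-3})$. We conclude by \eqref{eq:clock}.
\end{proof}

\begin{lemma}\label{lem:steer}
Let $R,k\ge1$. Suppose that at a stopping time before $T$, the current value $Y_0$ of $Y$ and a number $Y_1$ both lie in $[1/(Rk),(R/k)\wedge(L/2)]$. With conditional probability at least $c(\kappa,R)>0$, there is a later stopping time before $T$ at which $Y=Y_1$ and $L$ has grown by an amount in $[R/k^2,2R/k^2]$, and until which $Y>(Y_0\wedge Y_1)/2$.
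\end{lemma}

\begin{proof}
Require also that $Y<\frac32(Y_0\vee Y_1)$. In this region, \eqref{eq:prod} shows that the drift in Lemma \ref{lem:sde} is $O(1+1/X+1/Y)=O(Rk)$. Brownian scaling and Girsanov's theorem give the claim for the interval. On this event, $\Lambda$ in Lemma \ref{lem:compare} is bounded in terms of $R$.
\end{proof}

\subsection{From $k-2$ to $k$}

\begin{proposition}\label{prop:trip}
There are constants $K_1\ge1$ and $K_2\ge12K_1$ with the following property. Let $k\ge1$ and $r_k=K_1/k$. Condition on $\eta$ up to a stopping time before $T$ at which $kL\ge K_2$ and $Y\ge2r_k$. Let $\tau$ be the next time at which $Y=r_k$, and $\sigma$ the next time at which $X=0$.
\begin{enumerate}
\item[(i)] If $k$ is rightward, then $\EE[e^{-\alpha_{k-1}L_\tau};\tau<T]=\LE_k\,e^{O(k)}$.
\item[(ii)] If $k$ is leftward, then $\EE[e^{-\alpha_{k-1}L_\sigma};\sigma<\tau\wedge T]=\LE_k\,e^{O(k)}$.
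\item[(iii)] If $k\ge2$ is leftward and $Y=2r_k$, then $\EE[e^{-\alpha_{k-2}L_\tau};\sigma<\tau<T]\asymp e^{-\alpha_kL}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\mathcal I=\int ds/Y^2$, starting from the given time. Choose $C_1$ larger than the constant in Lemma \ref{lem:compare} plus the constant in the second bound of \eqref{eq:prod}. Take $K_2\ge2K$ so large that $Z_k$ decreases for $kL\ge K_2$.

For $Y\ge r_k$, both $V_k(Y)$ and $V_{k-1}(Y)$ are at least $c\sqrt{K_1}/Y^2$, and so is $V_{k-2}(Y)$ if $k\ge2$. Take $K_1$ large. By Proposition \ref{prop:barrier}(c), under $\EE^0$ the process $e^{C_1\mathcal I}\Psi_k^{-\delta_0}$ is a positive supermartingale, and $e^{-C_1\mathcal I}\Psi_k^{\delta_0}$ is a bounded submartingale. This holds until $\tau$ in case (i), and until $\sigma\wedge\tau$ in the other cases. If that time does not occur before $T$, the submartingale tends to $0$, as in Lemma \ref{lem:step}. In case (iii), the same statements hold for $\Psi_{k-1}^{\pm\delta_0}$ between $\sigma$ and $\tau$.

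For leftward $k$ we must discard the event $\tau<\sigma$ from the submartingale. Here $D=Y\ge2r_k$. By Proposition \ref{prop:barrier}(b), (d) and the monotonicity of $Z_k$,
\[ \sup_{L'\ge L}\frac{\Psi_k^{\delta_0}(r_k,L')}{\Psi_k^{\delta_0}(D,L)}\le C(1+kD)^2e^{-d_kD/2}, \]
with $C$ independent of $K_1$. Fix $K_1$ so large that this is at most $1/2$. Then the event $\sigma<\tau$ carries at least half of the initial value.

By Proposition \ref{prop:barrier}(b) and (d), the terminal value of $\Psi_k^{\pm\delta_0}$ in (i) and (ii) is comparable to $Z_{k-1}=e^{-\alpha_{k-1}L+O(k)}$, evaluated at the terminal time. The initial value is $\LE_ke^{O(k)}$. The logarithmic terms in Lemma \ref{lem:compare} are $O(\log(2k))$. Optional stopping gives (i) and (ii).

In (iii), the initial value is comparable to $Z_k(L)$. At time $\sigma$, the functions $\Psi_k^{\pm\delta_0}$ and $\Psi_{k-1}^{\pm\delta_0}$ are both comparable to $Z_{k-1}(L_\sigma)$. At time $\tau$, the latter is comparable to $Z_{k-2}(L_\tau)$. Therefore
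\[ \EE^0[e^{C_1\mathcal I}Z_{k-2}(L_\tau);\sigma<\tau<T]\lesssim Z_k(L)\lesssim\EE^0[e^{-C_1\mathcal I}Z_{k-2}(L_\tau);\sigma<\tau<T]. \]
By \eqref{eq:prod} and $Y\le L$, the ratio $Z_{k-2}(L_\tau)/Z_k(L)$ equals $e^{\alpha_kL-\alpha_{k-2}L_\tau+O(1+\mathcal I)}$. This time the logarithmic terms in Lemma \ref{lem:compare} are $O(1)$. Our choice of $C_1$ gives (iii).
\end{proof}

\subsection{Turning inside the ball}

For the lower bound, the curve must hit $\gamma_t$ and come back at a bounded cost. This needs room in the cap. The map $\mathsf M(z)=(z-x+\eps)/(x+\eps-z)$ sends $\HH\cap B(x,\eps)$ onto the first quadrant. Call $\Im\mathsf M$ the \emph{height}. Let $z_t\in\overline{\gamma_t}$ be the point whose height is the largest height of $\eta[0,t]\cap\overline{B(x,\eps)}$, taken to be $0$ if this set is empty. The part of the half-disc above the height of $z_t$ lies in the cap.

Put $u_t=\Im f_t\circ g_t$. We say that the curve is \emph{$\ell$-good} at time $t$ if $u_t(z_t)\le\ell$. While $Y>0$, the point $z_t$ does not move, and $u_t$ decreases by the maximum principle. So goodness is preserved while $Y>0$.

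We use the following case of \cite[Lemma 2.3]{MW}. Given a simple path from $0$ that otherwise lies in $\HH$, and given $h>0$, with positive probability $\SLE_\kappa$ comes within distance $h$ of the endpoint before leaving the $h$-neighbourhood of the path.

\begin{lemma}\label{lem:turn}
Let $\ell\le1/10$, and let $t_0<T$ be a stopping time with $L_{t_0}\ge20\ell$. Assume that either
\begin{enumerate}
\item[(a)] the curve is $\ell$-good at $t_0$ and $Y_{t_0}=\ell$, or
\item[(b)] $t_0=0$ and $Y_0\le\ell$.
\end{enumerate}
With conditional probability at least $c$, there is a stopping time $t_1\in(t_0,T)$ at which the curve is $\ell$-good, $Y_{t_1}\asymp\ell$ and $L_{t_1}\le L_{t_0}+C\ell^2$. In case (a), the curve also hits $\gamma_{t_0}$ before $t_1$.
\end{lemma}

\begin{proof}
We use the coordinate $\xi=(f_{t_0}\circ g_{t_0}-L_{t_0})/\ell$. In this coordinate $Q_{t_0}$ is a rectangle containing $(-20,0)\times(0,20)$, the arc $\gamma_{t_0}$ lies on the imaginary axis, and $u_{t_0}=\ell\,\Im\xi$. We first treat case (a), where the tip is at $-1$.

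\emph{Step 1: the coordinate extends to a disc around $2i$.} Let $G$ be the inverse of $\xi$ followed by $\mathsf M$. Extend $G$ to $B(2i,1)$ by reflection in the imaginary axis. It takes each value at most twice, it takes the value $G(2i)$ only once, and $G'(2i)>0$.

Consider the functions $(G(2i+z)-G(2i))/G'(2i)$. On the punctured unit disc they omit $0$ and take the value $1$ at most twice, so they form a normal family there by Montel's extended criterion \cite{Schiff}. After division by $z$, they have no zeros and equal $1$ at the origin. By the minimum and maximum principles, they are locally uniformly bounded in the disc. Hence $|G'/G'(2i)-1|\le1/2$ on $B(2i,3c_0)$ for a universal $c_0>0$.

It follows that $G$ maps the right half of $B(2i,c_0)$ injectively into the first quadrant, above the height of $G(2i-3c_0i)$. By goodness, this region is in the cap. So $\xi^{-1}$ extends to an injective conformal map from the union of the rectangle and $B(2i,c_0)$ into $\HH_{t_0}$.

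\emph{Step 2: the event.} Fix a small $h<c_0/10$, to be chosen below. Let $\Gamma$ be the polygonal path with vertices $-1$, $2i+h$, $2i-2$. Let $t_1$ be the first time at which the curve is within distance $h/10$ of $2i-2$. Consider the event that this happens before the curve leaves the $h/10$-neighbourhood of $\Gamma$.

After affine normalization and reflection in the real axis, the maps $g_{t_0}\circ\xi^{-1}$ lie in a compact family of univalent functions on a fixed neighbourhood of $\Gamma$. Apply the quoted lemma to each member of this family, with a thinner tube. The resulting bound also holds for nearby members. By compactness, our event has probability at least $c(h)>0$.

On this event $t_1<T$. The two arms of the tube are disjoint in $\{\Re\xi\le0\}$, so the curve hits $\gamma_{t_0}$. It meets $\{\Re\xi\ge0\}$ only in $B(2i,3h)$. Together with $\gamma_{t_1}$, it separates from $\infty$ both the old cap outside this disc and the axis below this disc. So $Q_{t_1}$ lies in the union of the rectangle and $B(2i,3h)$. Its bottom side consists of parts of the old bottom and of the new curve, and it contains the tip.

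\emph{Step 3: the new rectangle.} The functions $u_{t_0}$ and $u_{t_1}$ agree on the top of $Q_{t_1}$ and have zero normal derivative on its two lateral sides. The maximum principle gives
\begin{equation}\label{eq:u}
u_{t_0}-3\ell\le u_{t_1}\le u_{t_0}\qquad\text{on }Q_{t_1}.
\end{equation}
The number $\pi L_{t_1}$ is the least Dirichlet energy of a function on $Q_{t_1}$ that equals $0$ on the bottom and $\pi$ on the top. Test this with $u_{t_0}$ times a cutoff that vanishes for $|\xi|\le4$ and equals $1$ for $|\xi|\ge8$. We get $L_{t_1}\le L_{t_0}+C\ell^2$.

Next consider the point $\xi=-1+4i$. By \eqref{eq:u}, its image in the new rectangle has imaginary part in $[\ell,4\ell]$. Seen from this point, three arcs have harmonic measure bounded below: $\gamma_{t_1}$, the bottom to the right of the tip, and the bottom to the left of the tip. Indeed, Brownian motion can go to the right, or down across the last segment of the tube, or around its end and down to the old bottom. The first bound places the image within $O(\ell)$ of the right side. The other two then give $Y_{t_1}\gtrsim\ell$ and $Y_{t_1}\lesssim\ell$.

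Finally, by Step 1, the point $z_{t_1}$ has coordinate in $B(2i,Ch)$. In the annulus $\{3h<|\xi-2i|<1\}$, the domain $Q_{t_1}$ lies in the left half, and the curve crosses this half-annulus. Also $u_{t_1}\le3\ell$ there. Reflect in the imaginary axis and apply the Beurling estimate and the maximum principle. This gives $u_{t_1}(z_{t_1})\le C\sqrt h\,\ell$, which is at most $\ell$ for small $h$.

In case (b), $\xi^{-1}$ extends by reflection to the whole doubled rectangle. Take for $\Gamma$ the segment from the tip, which is a point of $[-1,0]$, to $2i-2$. The compactness argument and the estimates on $L_{t_1}$ and $Y_{t_1}$ are unchanged. The curve now meets $\{\Re\xi\ge0\}$ only in $B(0,h)$. So \eqref{eq:u} and Koebe's theorem give $u_{t_1}(z_{t_1})\le Ch\ell\le\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ball}}

\begin{proof}[Proof of Theorem \ref{thm:ball}, Upper Bound]
By Lemma \ref{lem:cont}, it suffices to count alternating zeros of $X$ and $Y$. Put $r_0=\infty$.

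\emph{Claim.} There is $C_2$ such that, for leftward $k\ge0$, at any stopping time with $Y\le2r_k$, the conditional probability of $k$ further alternating zeros, starting with $X$, is at most $C_2^ke^{-\alpha_kL}$.

This is clear for $k=0$. If $kL<K_2$, then $\alpha_kL\lesssim k$, and the claim holds for large $C_2$.

Otherwise, call an \emph{attempt} the stretch from a time at which $Y=2r_k$ to the next time at which $Y=r_k$. Let $t_1<t_2<\dots$ be the starting times of the successive attempts. Since $Y$ is continuous and $L>2r_k$, the next zero of $X$ lies in one of them. By Lemma \ref{lem:steer}, each attempt increases $L$ by at least $k^{-2}$ with conditional probability bounded below. Since $\alpha_k\asymp k^2$ and $L$ is nondecreasing,
\[ \sum_j\EE[e^{-\alpha_kL_{t_j}};t_j<T]\le\sum_j(1-c)^{j-1}e^{-\alpha_kL}\lesssim e^{-\alpha_kL}. \]
For $k=1$, apply Proposition \ref{prop:trip}(ii) to each attempt. For $k\ge2$, apply part (iii) to each attempt, and the claim for $k-2$ at its end. Summing over attempts gives the bound $C\,C_2^{k-2}e^{-\alpha_kL}$. This closes the induction for large $C_2$.

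We now prove the bound $e^{O(n)}\LE_n$, starting from any stopping time. It is trivial if $nL<K_2$, so assume $nL\ge K_2$.

Let $n$ be rightward. If $Y\le2r_n$, then $\LE_n\asymp e^{-\alpha_{n-1}L}$, and we use the claim for $n-1$. If $Y>2r_n$, we use Proposition \ref{prop:trip}(i) and then the claim.

Let $n$ be leftward. If $Y\le2r_n$, the claim gives the bound $C_2^ne^{-\alpha_nL}\le C_2^n\LE_n$. If $Y>2r_n$, the same bound holds for the contribution of the event $\tau<\sigma$. On the event $\sigma<\tau$, we use Proposition \ref{prop:trip}(ii) and then the rightward case for $n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}, Lower Bound]
Put $\ell_k=1/(10k)$. Let $C_3\ge1$ be such that $Y_{t_1}/\ell\in[1/C_3,C_3]$ in Lemma \ref{lem:turn}. Increase $K_2$ if necessary so that $K_2\ge C_3$.

\emph{Claim.} There is $C_4$ with the following property. Let $k\ge0$ be leftward. Suppose that at a stopping time before $T$ the curve is $\ell_{k+2}$-good, $(k+2)L\ge K_2$, and $\ell_{k+2}/C_3\le Y\le6r_{k+2}$. Then, with conditional probability at least $C_4^{-k-1}e^{-\alpha_kL}$, the curve makes a right visit followed by $k$ alternating visits before $T$.

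Use Lemma \ref{lem:steer} to reach $Y=\ell_{k+2}$, and then Lemma \ref{lem:turn}(a) to make a right visit. This settles $k=0$. For $k\ge1$, use Lemma \ref{lem:steer} again to reach $Y=2r_k$ with $kL\ge K_2$. These three moves succeed with probability bounded below, and they leave the curve $\ell_{k+2}$-good. They increase $L$ by $O(k^{-2})$, so they change $e^{-\alpha_kL}$ by a bounded factor.

For $k=1$, finish with Proposition \ref{prop:trip}(ii). For $k\ge2$, use part (iii). At the end of that round trip, the hypotheses of the claim hold for $k-2$. We obtain the lower bound $c\,C_4^{-k+1}e^{-\alpha_kL}$, which closes the induction for large $C_4$.

To deduce the theorem we may assume $nL\ge2K_2$. Otherwise we decrease $y$ until equality holds; the resulting lower bound $e^{-O(n)}$ suffices, because $\LE_n\le1$.

Suppose that $Y\ge2r_n$ at time $0$. If $n$ is rightward, apply Proposition \ref{prop:trip}(i) and then the claim for $n-1$. The curve is good at that moment, since it has not touched the ball. If $n$ is leftward, first apply Proposition \ref{prop:trip}(ii) and then, if $n\ge2$, proceed in the same way for $n-1$.

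Suppose finally that $Y<2r_n$ at time $0$. Let $k\in\{n-1,n\}$ be leftward, so that $\LE_n\asymp e^{-\alpha_kL}$. If $Y<\ell_{k+2}$, begin with Lemma \ref{lem:turn}(b) for $\ell=\ell_{k+2}$. Then apply the claim for $k$. When $k=n$, the extra initial right visit does no harm, by Section \ref{sec:events}. In every case the probability is at least $e^{-O(n)}\LE_n$.
\end{proof}

\end{document}
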